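\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eref}{e^\star}

\title{Ortho-Radial Drawing in Parallel with Linear Work,\\ and in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ortho-radial representation} prescribes the angles of a drawing of a plane graph on a grid of concentric circles and spokes. Barth, Niedermann, Rutter, and Wolf characterized the representations that can be drawn. Chang (TheoretiCS 2025) gave a sequential greedy algorithm that tests and draws a representation in $O(n\log n)$ time if a reference edge is given, and in $O(n\log^2 n)$ time otherwise.

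We show that, with or without a reference edge, both tasks can be done in polylogarithmic parallel time with only $O(n)$ operations in total. Testing takes $O(\log n)$ time. A drawing on a grid with $O(n)$ circles and $O(n)$ spokes is found in $O(\log^2 n)$ time deterministically, or in $O(\log n\log\log n)$ expected time with randomization. Both tasks can also be done in deterministic logarithmic space, and drawability is $\mathsf{L}$-complete. The main tool is a rule for augmenting a representation in which no choice depends on the outcome of any other.
\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing}, the edges of a plane graph follow the lines of a square grid. The \emph{topology-shape-metric} framework of Tamassia~\cite{Tam} builds such a drawing by first choosing its angles and then computing coordinates. The second step succeeds whenever the angles have the correct sum at every vertex and in every face.

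\subsection{Ortho-radial drawing}

An \emph{ortho-radial drawing} uses circles around the origin and rays from the origin as grid lines. The unbounded face is the \emph{outer face}, the face containing the origin is the \emph{central face}, and all other faces are \emph{regular}. An \emph{ortho-radial representation} specifies these two faces and all angles, and it is \emph{drawable} if some drawing without bends realizes it.

Correct angle sums are no longer sufficient, because a cycle around the origin may be forced to descend without ever climbing back. Barth, Niedermann, Rutter, and Wolf~\cite{BNRW} proved that such \emph{strictly monotone cycles} are the only further obstruction. Their definition refers to a \emph{reference edge}, which is to be drawn on the outermost circle.

\subsection{Previous methods}

The algorithms of~\cite{BNRW} take $O(n^2)$ time. To construct a drawing, they cut the faces into rectangles one edge at a time, checking that no strictly monotone cycle is created. Chang~\cite{Chang} instead places the horizontal segments greedily from the outside inward. This yields a drawing or a strictly monotone cycle in $O(n\log n)$ time. If no reference edge is given, a binary search raises the bound to $O(n\log^2 n)$.

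In both drawing algorithms, each choice depends on the earlier ones, and the chain of dependencies can have linear length. We know of no earlier algorithm for testing or drawing that uses polylogarithmic parallel time or logarithmic space.

\subsection{Our new method}

We remove these dependencies while reducing the total work to $O(n)$. The results are Theorems~\ref{thm:test}--\ref{thm:space}.

\paragraph{Loops.} A bracket matching in each face defines a family of disjoint cycles, called \emph{loops}. Each loop is positive or negative. A representation is drawable exactly when neither it nor its mirror image has a positive loop. Testing therefore reduces to list ranking.

\paragraph{Independent choices.} To obtain a drawing, we attach every local maximum to something above it and every local minimum to something below it. Imagine inserting the \emph{first} possible attachment of every extremum, one after another, even when this destroys drawability. Keep an attachment if it lies on a negative loop just after its insertion, and otherwise use the \emph{last} possible attachment. We prove that the result is always drawable. The imagined sequence ignores which attachments are kept, so all decisions can be made at once.

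\paragraph{Linear work.} Making each decision separately would cost quadratic work. However, signs only change from negative to positive, and much of the insertion order is ours to choose. We choose it during a divide-and-conquer search so that the total size of the subproblems shrinks geometrically.

\subsection{Related work}

Parallel algorithms for orthogonal drawings in the plane were given by Tamassia, Tollis, and Vitter~\cite{TTV}.

Several of our ingredients have earlier sources. The comparison of labels on intersecting cycles, and the special role of the first and last candidates for a new edge, come from~\cite{BNRW}. Horizontal segments, virtual vertical edges, and thickening are used as in~\cite{Chang}. Describing a face by its small and large angles is standard in upward planarity~\cite{BDLM}. Our loops adapt the left-to-right order of a planar $st$-graph~\cite{TP,TV}, and their monotonicity is a discrete analogue of Duff's rotated vector fields~\cite{Duff}. Dividing a sequence of insertions by time follows Tarjan~\cite{Tarjan}. Cutting an $st$-graph on the sphere along a directed path appears in~\cite{TT}.

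\subsection{Organization}

Section~\ref{sec:prelim} fixes terminology and states the theorems. Section~\ref{sec:loops} gives the test. Section~\ref{sec:augment} proves the augmentation rule, and Section~\ref{sec:work} implements it with linear work. Section~\ref{sec:coord} computes coordinates. Section~\ref{sec:space} treats space and lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Representations.} Graphs are connected and plane, with maximum degree at most $4$. We often use one letter for a graph and its representation. The \emph{rotation} of a walk is its number of right turns minus its number of left turns. A facial walk keeps its face on the right, and turning around a vertex of degree $1$ counts as $-2$. Every representation is assumed to satisfy the following conditions.
\begin{itemize}
\item[(R1)] The angles at each vertex sum to $360^\circ$.
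\item[(R2)] A regular face has rotation $4$. The outer and central faces have rotation $0$ if they are distinct, and $-4$ if they coincide.
\end{itemize}
Cycles are simple. A cycle is \emph{essential} if it separates the outer face from the central face. We use three facts from~\cite{BNRW}. A connected subgraph inherits a representation. A cycle has rotation $0$ if it is essential and $\pm4$ otherwise. Once one edge is declared to point east, every edge has a well-defined compass direction. Here east is clockwise and north is away from the origin.

A \emph{segment} is a maximal horizontal path or cycle, possibly a single vertex. Its incident vertical edges are its \emph{north edges} and \emph{south edges}. A reference edge $\eref$ points east and has the outer face on its left. The pair $(\RR,\eref)$ is drawable if $\RR$ has a drawing with $\eref$ on the outermost circle. As in~\cite{Chang}, we assume the necessary condition that the segment of $\eref$ has no north edge.

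\paragraph{Extensions.} An \emph{extension} of $G$ is a representation containing a subdivision of $G$. We form extensions in two ways.
\begin{itemize}
\item[(E1)] An arc across a regular face can be added as a path that meets the boundary at right angles. If the facial walk from its start to its end has rotation $\rho$, then (R2) is preserved exactly when the path has rotation $\rho-2$. Several such paths can be added together if no two \emph{cross}, that is, have alternating ends.
\item[(E2)] Thicken each vertex to a small square and each edge to a thin rectangle. Any axis-parallel paths in this \emph{collar} can be added, with new vertices at intersections. Indeed, replacing the squares and rectangles by fine grids creates only rectangular faces.
\end{itemize}

\paragraph{Labels.} Suppose that the outer face is bounded by a horizontal cycle, the \emph{outer frame}. Let $e$ be an edge of a clockwise essential cycle $C$. In any extension, take a simple path that leaves the outer frame at a right angle, stays outside $C$ until it reaches the tail of $e$, and ends with $e$. The \emph{label} $\ell_C(e)$ is $1$ plus the rotation of this path. (If $C$ touches the frame, first attach a further frame outside by a straight edge.) By~\cite{BNRW}, the value does not depend on the path.

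Equivalently, $\ell_C(e)$ is the rotation of a path from the frame that hits the interior of $e$ from outside at a right angle. Labels are even on horizontal edges and odd on vertical edges. They are preserved by extensions and negated by taking the mirror image. When $C$ is traversed in either direction, each turn changes the label by its rotation.

An essential cycle is \emph{increasing} if its labels are nonnegative and not all zero, and \emph{decreasing} if they are nonpositive and not all zero. In either case it is \emph{strictly monotone}. A representation without such a cycle is \emph{valid}. From~\cite{BNRW} we use that a representation drawn with its outer frame as a circle is valid. We also need the following form of an argument from that paper.

\begin{lemma}\label{lem:disjoint}
Let $C$ and $C'$ be distinct essential cycles. If all labels of $C$ are at least $c$ and all labels of $C'$ are at most $c$, then $C$ and $C'$ are vertex-disjoint.
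\end{lemma}
\begin{proof}
Suppose that they meet. One of them has an edge strictly outside the other. Mirroring exchanges their roles, so assume that $C$ does. Some maximal subpath of $C$ outside $C'$ borders the outer face of $C\cup C'$. Let $e$ be its first edge, let $v\in C'$ be the tail of $e$, and let $e'$ be the edge of $C'$ leaving $v$. Take a path through this outer face that hits $e$ at a right angle. Its rotation is $\ell_C(e)$. Continue with a right turn, back along $e$ to $v$, and then along $e'$. The turn at $v$ is at least $-1$, so $\ell_{C'}(e')\ge\ell_C(e)+1>c$, a contradiction.
\end{proof}

\paragraph{Framing the input.} A representation is \emph{framed} if its outer and central faces are bounded by disjoint horizontal cycles with label $0$.

Given $(\RR,\eref)$, close the segment of $\eref$ to a horizontal cycle as in~\cite{Chang}, and join this cycle to a new outer frame by a straight edge. The labels on the cycles of $\RR$ are then the labels with respect to $\eref$ used in~\cite{BNRW,Chang}. By Lemma~\ref{lem:disjoint}, no strictly monotone cycle uses the closing edge.

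Given only $\RR$, join a fixed edge of its outer face to a new outer frame by a path of rotation $s$. Call the result $\RR^s$. Increasing $s$ by one increases all labels on the cycles of $\RR$ by one. If $\RR$ is drawable, then some $\RR^s$ is valid. To see this, attach a surrounding circle to a drawing by a radial edge, and then add our path with the rotation required by (E1).

In both cases, join an edge of the central face to a new \emph{inner frame} by a path whose rotation gives that frame label $0$. The size stays $O(n)$ if $|s|=O(n)$. It now suffices to test framed representations, to find $s$, and to draw valid framed representations.

\paragraph{Model.} We use the arbitrary-write CRCW PRAM with $O(\log n)$-bit words and the usual arithmetic and Boolean operations. \emph{Work} is the total number of operations. The following take $O(\log n)$ time and linear work deterministically: prefix sums, list ranking, and Euler tours~\cite{JaJa}; nearest smaller values and bracket matching~\cite{BSV}; and components and spanning trees of planar graphs~\cite{Hag}.

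In the following theorems, the input is a representation of a connected $n$-vertex graph, with or without a reference edge.

\begin{theorem}\label{thm:test}
Drawability can be decided deterministically in $O(\log n)$ time with $O(n)$ work. If a reference edge is given and the answer is negative, a strictly monotone cycle is found within the same bounds.
\end{theorem}

\begin{theorem}\label{thm:draw}
A drawable input can be drawn on a grid with $O(n)$ circles and $O(n)$ spokes deterministically in $O(\log^2 n)$ time with $O(n)$ work. A Las Vegas algorithm does so in $O(\log n\log\log n)$ expected time with $O(n)$ expected work.
\end{theorem}

\begin{theorem}\label{thm:space}
The tasks of Theorems~\ref{thm:test} and~\ref{thm:draw} can be solved in deterministic $O(\log n)$ space. Drawability is $\mathsf{L}$-complete under $\mathsf{AC}^0$ reductions, and deciding it deterministically with polynomially many processors takes $\Omega(\log n/\log\log n)$ time. Both lower bounds hold for biconnected simple graphs.
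\end{theorem}

On a single processor, the first two theorems give time $O(n)$.

\section{Testing validity via loops}\label{sec:loops}

Let $G$ be framed. A cycle is \emph{ascending} if it has a vertical edge and can be oriented so that no edge points south. Such a cycle has rotation $0$, so it is essential. All its vertical edges have the same odd label $k$, which we call the label of the cycle. In this orientation, its eastward edges have label $k+1$ and its westward edges have label $k-1$. We call it \emph{positive} if $k>0$ and \emph{negative} if $k<0$. Positive cycles are increasing and negative cycles are decreasing.

\paragraph{The word of a face.} Between consecutive vertical edges, the walk around a regular face has rotation $2$, $0$, or $-2$. In the first case we call the horizontal stretch between them a \emph{$\Up$-switch}, and in the last case a \emph{$\Dn$-switch}. A $\Up$-switch is straight. The $\Dn$-switches correspond to the segments, other than the frames, that lack north edges or lack south edges.

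The switches divide the facial walk into \emph{sides}. Give each edge of the walk an \emph{index}, its accumulated rotation from a fixed vertical edge. The vertical edges of a side share an index $2h$, and $h$ is the \emph{height} of the side. The index of a horizontal edge is within $1$ of that of the preceding or the following vertical edge. A $\Up$ raises the height by one and a $\Dn$ lowers it by one. By (R2), the cyclic word of switches has two more $\Up$s than $\Dn$s.

\paragraph{Wires and chords.} Divide each vertical edge into thirds. For every non-cyclic segment with both south and north edges, connect the middle third of its eastmost south edge to the middle third of its westmost north edge, along these edges and the segment. The middle thirds and the connections form disjoint paths or cycles, called \emph{wires}. The ends of the wires are \emph{ports}.

A wire ends on an edge exactly when the northward traversal of that edge is followed by a switch. It starts on an edge exactly when the southward traversal is followed by a switch. Thus every side has one port, on its last edge.

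In each regular face, read $\Up$ as an opening bracket and $\Dn$ as a closing bracket, and match them cyclically. Match the two leftover $\Up$s to each other, regarding either one as the first. For each pair, join the ports of the sides preceding the two switches by a \emph{chord}. The walk between these ports starts at some height $h$, then stays at heights at least $h+1$, and ends at height $h+1$. By (E1), the chord is therefore a straight horizontal edge. These walks are nested or disjoint, so chords do not cross.

Each chord leads east from the end of a wire to the start of a wire. Hence wires and chords form disjoint ascending cycles, the \emph{loops} of $G$.

\paragraph{Rerouting.} Let an essential cycle consist of parts of $G$ and paths across faces of $G$. For each such path, choose a facial walk between its ends, and suppose that these walks are nested or disjoint. To \emph{reroute} the cycle, keep a short piece at each end of each path, and replace the rest by a path in the collar that follows the chosen walk. Enclosing walks are followed at larger distances, so the result is again an essential cycle.

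The retained parts keep their labels. Indeed, a homeomorphism of each face carries the old paths to the new ones, and by (E1) the rotation of a path across a face depends only on its ends. Consequently, if the first edge of a path has index $i$ and label $\lambda$, then its replacement has label $\lambda+j-i$ alongside a boundary edge of index $j$. Here the first edge has index one more than the boundary edge it leaves.

The \emph{trace} of a rerouted cycle is the part of $G$ that it uses or runs alongside.

\begin{lemma}\label{lem:extract}
Let $c\ge0$ be even. Suppose that the labels of a rerouted cycle $\widehat C$ are at least $c$ and not all equal to $c$. Then the outermost essential cycle of its trace has the same property.
\end{lemma}
\begin{proof}
First, the trace contains no part of a horizontal cycle $Z$ with label at most $c$. By Lemma~\ref{lem:disjoint}, $\widehat C$ is disjoint from $Z$. If $\widehat C$ runs alongside $Z$, take a maximal straight piece closest to $Z$. Both adjacent edges lead away from $Z$. Sliding the piece onto $Z$ preserves all labels and contradicts Lemma~\ref{lem:disjoint}.

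Since $\widehat C$ is essential, its trace separates the outer face from the central face. Let $C$ be the essential cycle on the outer face of the trace, and let $e\in C$. Take a path from the outer frame through this face to the outermost piece of $\widehat C$ that follows $e$, and continue straight to $e$. It hits both at right angles from outside, so they have the same label. Thus $\ell_C(e)\ge c$. By the first paragraph, the labels of $C$ are not all equal to $c$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\Lambda$ be a loop of $G$ with label $k>0$.
\begin{itemize}
\item[(a)] $G$ has an increasing cycle whose labels are at least $k-1$.
\item[(b)] In no extension of $G$ does a decreasing cycle meet a wire of $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Reroute each chord of $\Lambda$ along the walk used to define it. The chord has index $2h+1$ and label $k+1$, and the walk has indices at least $2h$. Hence all labels of the rerouted cycle are at least $k-1$. This cycle contains the wires of $\Lambda$, and by (E2) it can be added to any extension. Now (a) follows from Lemma~\ref{lem:extract}, and (b) from Lemma~\ref{lem:disjoint}.
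\end{proof}

\begin{lemma}\label{lem:detect}
Let $C$ be an essential cycle of $G$ whose labels are at least $a$. For each vertical edge $e$ of $C$, the loop through the middle of $e$ has label at least $a$. If $C$ is horizontal, some loop has label at least $a-1$.
\end{lemma}
\begin{proof}
If the loop through $e$ had label at most $a-1$, all its edges would have labels at most $a$, and it would differ from $C$. This contradicts Lemma~\ref{lem:disjoint}. If $C$ is horizontal, add a detour that follows an incident vertical edge past its middle third and returns beside it in the collar. The new cycle has labels at least $a-1$, and the same argument applies.
\end{proof}

Loop labels are odd, and a horizontal increasing cycle has label at least $2$. The last two lemmas therefore give the following characterization.

\begin{corollary}\label{cor:test}
$G$ is valid if and only if neither $G$ nor its mirror image has a positive loop.
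\end{corollary}

\paragraph{Computing labels.} Fix a simple path $Q$ in $G$ from the outer frame to the inner frame. It meets every loop, and it meets loops only in wires. Give each wire that meets $Q$ a \emph{tag}, consisting of the first position on $Q$ where they meet and the label that the loop would have if $Q$ first met it there. This label is determined by the rotation of the prefix of $Q$ and the local shape of the loop, because $Q$ arrives from outside. The label of a loop is then the one in its earliest tag.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
A spanning tree gives the edge directions and $Q$. Prefix sums, bracket matching, and list ranking give the loops and their labels. So Corollary~\ref{cor:test} can be checked within the stated bounds. Validity is necessary for drawability, and Sections~\ref{sec:augment} and~\ref{sec:coord} show that it is sufficient.

Given a positive loop, mark the trace of its rerouting by prefix sums along the faces. Find the set $O$ of faces reachable from the outer face without crossing the trace. Then find the faces reachable from the central face without entering $O$. Their boundary is the cycle of Lemma~\ref{lem:extract}.

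Now suppose that no reference edge is given. If $\RR$ has no essential cycle, every $\RR^s$ is valid. Otherwise choose $s=O(n)$ so that, in $\RR^s$, all labels on essential cycles of $\RR$ are at least $2$. Let $a$ be the maximum of $\min\ell_C$ over these cycles, and let $k$ be the largest loop label. Lemmas~\ref{lem:detect} and~\ref{lem:barrier}(a) give $k\ge a-1$ and $a\ge k-1$.

The representation $\RR^{s-d}$ is valid exactly when each of these cycles satisfies
\[
\min\ell_C<d<\max\ell_C\qquad\text{or}\qquad\min\ell_C=d=\max\ell_C .
\]
This forces $d\ge a$. If it holds for some $d>a$, it also holds for $d=a+1$. So it suffices to test the four values $d\in\{k-1,k,k+1,k+2\}$.
\end{proof}

\section{Constructing an acyclic augmentation}\label{sec:augment}

Let $G$ be framed and valid. We construct an extension with no $\Dn$-switch and no ascending cycle.

First, at each segment other than a frame that lacks north edges, attach a pendant path consisting of a north edge followed by a horizontal edge. Do the same for segments that lack south edges. Now every $\Dn$-switch lies on one of these \emph{tips}.

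\paragraph{Forward paths.} Cut the cyclic word of each regular face just after the height of its periodic repetition reaches a new maximum. We may then assume that the height starts at $0$ and is at most $1$ until the last switch raises it to $2$.

Let $d$ be a $\Dn$-switch from height $h$ to $h-1$. Its \emph{target} is the first later $\Up$-switch from $h$ to $h+1$. The \emph{forward path} $\alpha_d$ starts on the edge of $d$ with index $2h-1$ and ends on the target, whose index is $2h+1$. It has three edges, separated by a left turn and a right turn, so their indices are
\[
2h,\qquad 2h-1,\qquad 2h .
\]
This agrees with (E1). The facial walk from the start of $\alpha_d$ to its end is its \emph{pocket}. All indices in the pocket are at most $2h+1$. We order the ends on a common target so that all pockets are nested or disjoint.

The switches $d_1,\dots,d_r$ with a common target $x$ form a \emph{group} of height $h$. An order of all groups is \emph{admissible} if the groups of each face appear by nondecreasing height. Fix such an order. Let $G_t$ be $G$ together with the forward paths of the first $t$ groups. It need not be valid.

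When a group is inserted, the lower groups of its face are already present. The relevant part of the face therefore reads
\begin{equation}\label{eq:word}
a\ d_1\ b_1\ u_1\ c_1\ d_2\ b_2\ u_2\ c_2\ \cdots\ d_r\ b_r\ u_r\ c_r\ x .
\end{equation}
Here the $u_j$ are $\Up$-switches, the sides $a$ and $c_j$ have height $h$, and the sides $b_j$ have height $h-1$.

The wire whose port precedes $d_j$ is extended through the tip and along $\alpha_{d_j}$, including its middle edge. It stops before reaching $x$, because an edge attached inside a $\Up$-switch is not an eastmost or westmost edge of a non-cyclic segment. No other wire changes. So we can identify the wires and ports of all $G_t$ with those of $G$. The \emph{sign} of a wire at time $t$ is the sign of its loop in $G_t$.

\begin{lemma}\label{lem:mono}
A wire that is positive at some time is positive at all later times.
\end{lemma}
\begin{proof}
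For $t'>t$, a negative loop of $G_{t'}$ is a decreasing cycle in an extension of $G_t$. Apply Lemma~\ref{lem:barrier}(b) to $G_t$.
\end{proof}

\paragraph{The rule.} \emph{Keep} $\alpha_d$ if its wire is negative immediately after its group is inserted, and \emph{drop} it otherwise. Let $K$ be $G$ together with the kept paths. The $\Dn$-switches of $K$ are those whose paths were dropped. Each $\Up$-switch of $K$ is part of a $\Up$-switch of $G$.

Let $d$ be a $\Dn$-switch of $K$, from height $h$ to $h-1$ in its face of $K$. Add a straight \emph{backward edge} $\beta_d$ from the edge of $d$ with index $2h-1$ to the last earlier $\Up$-switch from $h-2$ to $h-1$, reading the word periodically. Apart from the two turns, this is the mirror image of the forward construction, so the backward edges can be added without crossings. Let $H$ be the result. It has no $\Dn$-switch.

\begin{lemma}\label{lem:rule}
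For every admissible order, $H$ has no ascending cycle.
\end{lemma}
\begin{proof}
\emph{Step 1: $K$ has no increasing cycle.} Since $G$ is valid, such a cycle would use a forward path. Take one inserted last, at time $t$. The cycle lies in $G_t$, so by Lemma~\ref{lem:detect} this path is positive at time $t$. Hence it was dropped, a contradiction.

\smallskip
\emph{Step 2: $H$ has no positive cycle.} Suppose that it has one with label $k$. Reroute each backward edge along the walk in $K$ from its $\Up$-switch to its $\Dn$-switch. In this direction the edge has index $2h-2$, and the walk has indices at least $2h-3$. So the rerouted cycle has labels at least $k-1\ge0$. Lemma~\ref{lem:extract} gives an increasing cycle in $K$, contradicting Step~1.

\smallskip
\emph{Step 3: $K$ has no negative cycle.} Suppose that it has one with label $k$. Rerouting its forward paths along their pockets gives labels at most $k+1\le0$. The mirror image of Lemma~\ref{lem:extract} gives a decreasing cycle in $G$, which is impossible.

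\smallskip
\emph{Step 4: no negative cycle $C$ of $H$ uses a backward edge.} Regard all forward paths, kept or dropped, and all backward edges as paths across faces of $G$. On each $\Up$-switch, order their ends so that paths from different $\Dn$-switches do not cross. This agrees with the orders in $H$ and in each $G_t$, so no kept path crosses a backward edge. For each dropped $\alpha_d$, let $\beta_d$ start just after $\alpha_d$ starts. If they end on the same switch, let $\beta_d$ also end just after $\alpha_d$.

Then $\beta_d$ crosses $\alpha_d$. Indeed, it starts inside the pocket. Since it is straight, it ends on a $\Up$-switch at rotation $2$ from its start, and the target of $d$ is the first such switch. So it ends outside the pocket.

Consequently there is a first time $t$ at which an inserted forward path crosses a backward edge of $C$. Then $G_{t-1}\cup C$ is an extension of $G$. Write the group inserted at time $t$ as in~\eqref{eq:word}, and let $\beta$ be a backward edge of $C$ that crosses one of its paths.

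Consider the end of $\beta$ inside the pocket of that path. It does not lie in a nested pocket of an earlier group, since $\beta$ would then cross an earlier path. By our ordering it does not lie on $x$. So it lies on some $d_j$ or $u_j$, at index $2h-1$.

This is also the index of the middle edge of every forward path of the group. Insert these paths from the innermost outward, letting each such $\beta$ pass straight through the middle edges of the paths it crosses. On each side of a middle edge, the two ends of the piece of $\beta$ are at rotation $2$ from each other. So (E1) is satisfied, and we obtain an extension of $G_t$ that contains $C$.

In this extension $C$ meets the middle edge of a forward path inserted at time $t$. That path crosses a backward edge, so it was dropped, and its wire is positive in $G_t$. This contradicts Lemma~\ref{lem:barrier}(b).
\end{proof}

\section{Finding the augmentation with linear work}\label{sec:work}

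To apply the rule, we need an admissible order and the time at which each wire turns positive. We first solve an abstract version of this problem.

\paragraph{Networks.} A \emph{network} consists of \emph{cells} and \emph{links}. Each link has two ends, each belonging to a cell. A cell is \emph{off} or \emph{on}. For each state, it has a partial matching of its ends and a sign for each unmatched end. Links and matched pairs may carry tags.

Once the states are fixed, the links join into paths and cycles. The sign of a link is the sign at the ends of its path, or the sign of the earliest tag on its cycle. In all states that we consider, the two ends of a path agree and every cycle has a tag.

The cells will be turned on in some order, and no link will change from positive to negative. The \emph{threshold} of a link is the first time it is positive, possibly $0$ or $\infty$. By list ranking, each of the following operations takes $O(\log n)$ time and linear work. Whenever links are concatenated, we retain the earliest tag.

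\begin{itemize}
\item \emph{Evaluate.} Find all signs for given states.

\item \emph{Merge.} Replace disjoint sets of cells by single cells, whose members are all off or all on.

\item \emph{Absorb.} Remove every link with both ends in one cell, composing it into the two matchings of that cell. In each state of the cell, a removed link either has a fixed sign or is connected to a known remaining link. Its threshold can therefore be recovered later in constant time. Cells left without links are set aside.

\item \emph{Split.} Suppose that the cells are partitioned into blocks that are turned on one after another, and that we know the set $L_B$ of links turning positive during each block $B$. During $B$, all other links have known constant signs, and all other cells have known states. Such a cell matches ends of links in $L_B$ only with each other, and leaves none unmatched, since the signs of these links change. For the same reason, no cycle of links in $L_B$ avoids $B$.

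So $L_B$ decomposes into chains with both ends in $B$. Replace each chain by one link. Where a cell of $B$ matches such a link to a link outside $L_B$, record the constant sign of the latter. This gives a network on $B$ with the same thresholds. The sets $L_B$ are disjoint, so all blocks can be handled together.
\end{itemize}

\begin{lemma}\label{lem:network}
For a collection of networks of total size $O(n)$, each of the following tasks can be solved within the time and work bounds of Theorem~\ref{thm:draw}.
\begin{itemize}
\item[(a)] Suppose that, in every state, turning on a cell keeps positive links positive. Find an order of the cells and the thresholds for that order.
\item[(b)] Suppose that an order is given along which positive links stay positive, and that each link joins cells at most three positions apart. Find the thresholds.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed in rounds, treating all networks together and absorbing before each round. Let $M$ be the current total number of links and $M_0=O(n)$ its initial value. Put
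\[
k=\max\bigl\{256,\ \bigl\lceil\sqrt{M_0/M}\,\bigr\rceil\bigr\}.
\]
Suppose that a round takes $O(\log n)$ time and $O(kM)$ work, and divides $M$ by at least $k^{1/4}$. Then $M$ decreases geometrically, so the total work is $O(M_0)$. Moreover, each round raises $M_0/M$ to at least the power $9/8$, so there are $O(\log\log n)$ rounds.

\smallskip
\emph{Part (b).} Merge blocks of $k$ consecutive cells. A link joins different blocks for at most three of the $k$ possible offsets. With the best offset, at most $3M/k$ links survive absorption, and they join consecutive blocks. Solve this instance recursively, which tells us the block in which each link turns positive. Then split, and evaluate the at most $k$ intermediate states of all blocks in parallel. This is a round of the required kind.

\smallskip
\emph{Part (a), randomized.} Give each cell an independent uniform color in $\{1,\dots,k\}$. The color classes will be turned on in increasing order. Evaluate the $k+1$ resulting states, split, and absorb. The order within each class is determined in later rounds, with the cells set aside placed first.

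The new links are disjoint chains of old links, so at most $M/\sqrt k$ of them have length more than $\sqrt k$. To count the others, start from a link end at a cell $z$. Follow the links, treating cells of smaller color than $z$ as on and cells of larger color as off. Stop at an unmatched end or at a cell with the color of $z$. Each newly visited cell has that color with probability $1/k$. So the probability of stopping within $\sqrt k$ links at such a cell other than $z$ is at most $1/\sqrt k$.

Each short chain that survives absorption is found in this way from both of its ends. Hence at most $2M/\sqrt k$ links survive in expectation. Repeat the round until at most $4M/\sqrt k\le M/k^{1/4}$ survive. This takes at most two trials in expectation.

\smallskip
\emph{Part (a), deterministic.} Use two colors, chosen so that a constant fraction of the links join different colors. A link end survives the split only if the link turns positive during the block containing that end. So each link joining different colors loses at least one end. Thus $M$ decreases by a constant factor, and $O(\log n)$ rounds suffice. It remains to find the coloring in $O(\log n)$ time with $O(M+\log^2 n)$ work. We use a code, in the manner of~\cite{NN}.

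Let $m=\lfloor(\log_2 n)/4\rfloor$. Build a linear code of length $m$ by repeatedly adding a basis vector at distance at least $m/4$ from the current span. By the Gilbert--Varshamov count, its dimension reaches $\Omega(m)$. Exhaustive search does this once, in $O(\log^2n)$ time with $o(n)$ work. Cut the number of each cell into $O(1)$ pieces and encode them by table lookup. Distinct cells now have $O(\log n)$-bit strings that differ in a constant fraction of the positions. So some position gives the desired coloring.

To find it, form for each link the exclusive-or of the strings of its two cells, and sum all columns at once in a binary tree. A node at height $i$ stores its counts in $O(i+1)$ words, one string for each binary digit. It adds the counts of its children by bitwise full adders. The work is $\sum_i O((i+1)\lceil M/2^i\rceil)=O(M)$. Digit $j$ at height $i$ is ready at time $O(i+j)$, so the time is $O(\log n)$. Finally, read off the best column.
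\end{proof}

\paragraph{The network of $G$.} For each port, create a \emph{marker}, a cell that matches its two ends in both states. The wires and chords of $G$ become links between markers. No wire is closed, since $G$ is valid. The wires carry the tags of Section~\ref{sec:loops}. These tags remain correct in every $G_t$, because $Q$ avoids the tips and the forward paths.

Call a group of height $h$ \emph{active} if some side after its target, in the word of its face, has height at most $h$. An inactive group gets a cell without ends. For an active group, consider the ports $a$, $b=b_r$, and $c=c_r$ in~\eqref{eq:word}. In $G$ they belong to the sides before $d_1$, after $d_r$, and before $x$. Insert a cell into the chord links at these three markers. It has ends $a,b,c$ toward the markers and ends $a',b',c'$ away from them. Its matchings are
\[
\text{off: } aa',\ bb',\ cc' \qquad\qquad \text{on: } ac',\ a'b',\ bc .
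\]
A port is used by at most two groups: as $a$ by one of height $h-1$, and as $b$ by one of height $h$. In that case, put the cell of the higher group nearer to the marker. The network has size $O(n)$ and is built by nearest-smaller-value computations.

\begin{lemma}\label{lem:simulate}
Turn on the cells of the first $t$ groups of an admissible order. Then the links inside the faces form paths that join the markers exactly as the chords of $G_t$ join the ports. As $t$ grows, positive links stay positive.
\end{lemma}
\begin{proof}
Consider the insertion of the group~\eqref{eq:word}. Beforehand, $u_j$ is matched with $d_{j+1}$, so $b_jc_j$ is a chord for $j<r$. Afterwards, there are $r$ new faces with two sides each, and their chords are $b_jc_j$ for $j\le r$.

The remaining face loses the switches $d_1,u_1,\dots,d_r,u_r$. In its matching, the former partners of $d_1$ and $u_r$ become partners of each other, and all other pairs are unchanged. The port preceding $x$ is now $a$ instead of $c$.

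Suppose that the group is inactive. Before the insertion, all heights in the face are at least $h-1$, so those in the next period of its word are at least $h+1$. The height therefore never returns to $h$ after $x$. Hence $u_r$ and $x$ are the two leftover $\Up$s, and $bc$ is already a chord. Afterwards, $x$ is matched with the former partner of $d_1$, so $a$ keeps its chord. No chord changes.

Suppose that the group is active. Then $x$ is matched with a $\Dn$ from height $h+1$ to $h$. Also $d_1$ is matched with an earlier $\Up$ from height $h-1$ to $h$. Since heights shift by $2$ per period, no two of $d_1,u_r,x$ are matched together. So $a,b,c$ have chords to three further ports $p_a,p_b,p_c$. The insertion replaces these chords by $ap_c$, $p_ap_b$, and $bc$. Turning on the cell has the same effect, since any cell between it and the three markers is still off.

In this step, every link stays connected within its face to a marker to which it was connected before. So it has the sign of the same wire before and after the step, and Lemma~\ref{lem:mono} applies.
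\end{proof}

\begin{lemma}\label{lem:compute}
The extension $H$ can be computed within the bounds of Theorem~\ref{thm:draw}.
\end{lemma}
\begin{proof}
We refine the order and the thresholds in three passes. Lemma~\ref{lem:simulate} supplies the monotonicity needed in each pass.

\smallskip
\emph{Faces.} Merge the cells of each face. The faces may be turned on in any order, so Lemma~\ref{lem:network}(a) applies. Use the result to split the original network into one network for each face $F$.

\smallskip
\emph{Heights.} In the network of $F$, merge the cells of each height, where a marker has the height of its side. We claim that each link joins heights that differ by at most $3$.

A group of height $h$ uses ports of heights $h$ and $h-1$, and a chord joins ports whose heights differ by one. This proves the claim for links inside $F$. Any other link represents a piece of a loop that joins two ports of $F$ and avoids the interior of $F$. It starts and ends heading north, so its rotation is $0$. Close it by a path across $F$. By (E1), the resulting cycle has rotation $\rho-2$, where $\rho$ is the rotation of the facial walk between the ports. Hence $\rho\in\{-2,2,6\}$. If the heights differ by $\delta$, then $\rho$ is $2\delta$ or $2\delta+4$, depending on whether the walk passes the point where the word was cut. So $|\delta|\le3$.

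Apply Lemma~\ref{lem:network}(b) with the heights in increasing order, and split again.

\smallskip
\emph{Groups.} Groups of equal height in one face may be turned on in any order. Apply Lemma~\ref{lem:network}(a) once more.

\smallskip
The combined order is admissible, and we know the threshold of every wire. This determines $K$. The backward edges are then found by nearest-smaller-value computations in the faces of $K$.
\end{proof}

\section{Computing the coordinates}\label{sec:coord}

A \emph{planar $st$-graph} is a plane acyclic digraph with one source and one sink, both on the outer face. It has two canonical topological orders. Of two vertices not joined by a directed path, one lies to the left of the other; the \emph{left-first} order lists the left one first, and the \emph{right-first} order lists the right one first. Both orders are obtained from Euler tours of locally defined spanning trees, in $O(\log n)$ time with linear work~\cite{TP,TV}.

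\begin{proof}[Proof of Theorem~\ref{thm:draw}]
Obtain a valid framed representation as in Section~\ref{sec:loops}, and compute $H$ by Lemma~\ref{lem:compute}. We draw $H$ in $O(\log n)$ further time with $O(n)$ work.

\paragraph{Radii.} Contract the segments and direct the vertical edges north. By Lemma~\ref{lem:rule}, this planar digraph is acyclic. Since $H$ has no $\Dn$-switch, the frames are its only source and sink. They need not share a face, so we cut along a directed path $p_0,\dots,p_m$ between them. This gives a planar $st$-graph bounded by two copies of the path.

For a vertex $v$ off the path, let $l(v)$ be the largest $i$ such that the left copy of $p_i$ reaches $v$. Define $r(v)$ in the same way for the right copy. A vertex of the left boundary reaches $v$ exactly when it precedes $v$ in the right-first order. So $l$ is computed by a prefix scan of that order, and is nondecreasing along it. The same holds for $r$ and the left-first order.

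For $i=0,\dots,m$, list $p_i$ and then the three sets
\[
\{v: l(v)=i>r(v)\},\qquad \{v: r(v)=i>l(v)\},\qquad \{v: l(v)=r(v)=i\},
\]
each in topological order. This needs only prefix sums over the two orders. Neither $l$ nor $r$ decreases along an edge off the path. An edge from $p_i$ to $v$ implies $\max\{l(v),r(v)\}\ge i$. By acyclicity, an edge from $v$ to $p_i$ implies $\max\{l(v),r(v)\}<i$. So the list is a topological order of the uncut digraph. Use the position of each segment as its radius.

\paragraph{Angles.} Every regular face of $H$ has two switches and two sides. Add two straight vertical edges between its switches. Extend each segment that ends within a side until it meets the nearer new edge. All regular faces are now rectangles. New vertices inherit the radius of their segment, and radii still increase along northward edges.

Start in a rectangle at the outer frame and repeatedly pass to a rectangle across the bottom side. The radius of the bottom side decreases, so we reach the inner frame. If every rectangle chooses its successor in advance, this is a path in a forest and can be found by an Euler tour. Add a straight vertical path through these rectangles and cut along it.

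The result is an orthogonal representation of a rectangle divided into rectangles. In such a representation, the maximal vertical paths and the eastward edges form a planar $st$-graph. Any topological numbering of it gives $x$-coordinates that, together with any topological numbering of the segments as $y$-coordinates, yield a planar drawing~\cite[Chapter~5]{DETT}. Take the left-first order for $x$ and the radii for $y$. The two copies of the cut have equal radii, so identifying them gives an ortho-radial drawing with $O(n)$ circles and $O(n)$ spokes. Finally, delete everything that was added to the input.
\end{proof}

\section{Logarithmic space and lower bounds}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For the upper bound we do not need Section~\ref{sec:work}. Order the groups by face, height, and position. To decide whether a forward path is kept, construct the corresponding $G_t$ and walk once around the relevant loop, remembering its earliest tag. The constructions of Sections~\ref{sec:loops}, \ref{sec:augment}, and~\ref{sec:coord} then consist of a constant number of stages. Each stage counts, follows successor pointers, or finds components or paths in an undirected graph. All of this takes logarithmic space~\cite{Rein}, and logspace computations are closed under composition.

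For the lower bounds, take a horizontal cycle $Z$ bounding the outer face and a cycle $C$ of rotation $0$ bounding the central face. Join $Z$ to a straight piece of $C$ by two vertical edges. With a constant number of subdivisions the graph is simple and biconnected, and (R1) and (R2) hold. The straight piece has label $0$ for every choice of reference edge. Every essential cycle other than $C$ meets $Z$. By Lemma~\ref{lem:disjoint}, the representation is therefore drawable exactly when $C$ is not strictly monotone.

Given a directed path by its successor relation, deciding whether a vertex $u$ precedes a vertex $v$ is $\mathsf{L}$-complete under $\mathsf{AC}^0$ reductions~\cite{Ete}. After its straight piece, let $C$ turn left, turn right, and then follow the given path, turning right at $u$ and left at $v$. Then $C$ always has a negative label, and it has a positive label exactly when $u$ precedes $v$. This proves $\mathsf{L}$-hardness.

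Finally, let $x_1,\dots,x_{2m}$ be bits. Let $C$ make $m$ left turns, then a right turn for each $x_i=1$, then a left turn for each $x_i=1$, and then $m$ right turns. Where $x_i=0$ it goes straight. It has a negative label, and it has a positive label exactly when $\sum_i x_i>m$. So testing drawability computes majority, which takes $\Omega(\log n/\log\log n)$ time with polynomially many processors~\cite{BH}.
\end{proof}

\section{Conclusions}\label{sec:concl}

Ortho-radial representations can be tested and drawn with optimal work in polylogarithmic time, and the decision problem is complete for logarithmic space. Our time for testing is within a factor $O(\log\log n)$ of the lower bound.

For drawing, Theorem~\ref{thm:space} implies $O(\log n)$ time with polynomial work, but we have not obtained $O(\log n)$ time and $O(n)$ work simultaneously. Only Lemma~\ref{lem:network} takes longer. Can the thresholds, for some admissible order, be found with linear work in logarithmic time?

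\end{document}
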